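\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oT}{\overline{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pe}{p_{\mathrm{esc}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}

\title[Localization for Walks with Preferential Relocations]{The Localization Transition for Random Walks with Preferential Relocations}
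\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a random walk on $\Z^d$ which is delayed at finitely many traps and which, whenever it moves, returns with probability $q$ to the position it had at a uniformly chosen past time. For a single trap, Falc\'on-Cort\'es, Boyer, Giuggioli and Majumdar predicted in 2017, from a decoupling approximation, that this walk has a localization transition of Anderson type. We prove the prediction for every symmetric irreducible step distribution and every finite set of traps. Above an explicit threshold $q_c$ the occupation measure converges almost surely to an explicit probability distribution, and for $q\le q_c$ it escapes to infinity. For steps in the normal domain of attraction of a stable law we also obtain the critical exponents, and almost sure scaling limits and local limit theorems both below and at the threshold. At $q=q_c$ the walk spends a fraction of order $1/\log n$ of its time in the traps, with an explicit constant, and its scaling limit is not Gaussian even for bounded steps. The proofs treat the walk as a P\'olya urn with infinitely many colors and extend the sampled path representation of Bandyopadhyay and Thacker to this unbalanced urn.
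\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Reinforcement is one of the simplest ways to give a random walk a memory; see the survey \cite{Pe07}. The \emph{random walk with preferential relocations}, also called the \emph{monkey walk}, was proposed by Boyer and Solis-Salas \cite{BS14} as a model of animal movement. Its rule is the following.
\begin{quote}
With probability $1-q$ the walker makes an ordinary random walk step. With probability $q$ it jumps to a site it has already visited, chosen with probability proportional to the time it has spent there.
\end{quote}
On a homogeneous lattice this process is well understood. At time $n$ the walker is distributed roughly like the underlying walk after $\frac{1-q}{q}\log n$ steps \cite{BS14,BP16}. Mailler and Uribe Bravo \cite{MU19} proved limit theorems of this form in great generality. The logarithm has the same origin as in the infinite color P\'olya urns of Bandyopadhyay and Thacker \cite{BT17}, which were studied further in \cite{MM17,Ja21}.

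Falc\'on-Cort\'es, Boyer, Giuggioli and Majumdar \cite{FBGM17} added a single \emph{trap}: at the origin the walker stays put with probability $\gamma$, and otherwise follows the rule above. Without memory such a trap cannot confine the walker. With memory, they predicted, the walker learns where the trap is and its law converges to a localized stationary state, exactly when $q$ exceeds
\begin{equation}\label{eq:qc-one}
q_c=\frac{(1-\gamma)\,\pe}{\gamma+(1-\gamma)\,\pe}.
\end{equation}
Here $\pe$ is the probability that the underlying walk never returns to its starting point. They also predicted the stationary state, and found that the critical exponents and critical dimensions are those of the self-consistent theory of Anderson localization. The prediction is developed in \cite{BFGM19} and reviewed in \cite[Section 7.3]{EMS20}.

The evolution equation for the law of the walker $X_n$ is not closed, because it involves the two-time probabilities $\PP(X_m=x,X_n=0)$. The derivation in \cite{FBGM17} replaces these by products, assumes that a limit exists, and is supported by simulations. To the best of our knowledge no proof has been given.

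Two rigorous theories come close. The first is that of \cite{MU19}, where the relocation times are independent of the motion. A trap destroys this independence. The second concerns the scheme of Aldous, Flannery and Palacios \cite{AFP88}, in which a killed Markov chain is restarted from its own occupation measure. Our walk is such a scheme. Convergence to a quasi-stationary distribution is known on compact spaces \cite{BCP18}, and on non-compact spaces under a Lyapunov condition by work of Mailler and Villemonais \cite{MV20}; see also \cite{BBG26} for the selection among several such distributions. We expect that \cite{MV20} could be used to give another proof of convergence when $q>q_c$. Results of this kind cannot describe the range $q\le q_c$, where the occupation measure is not tight.

This paper has two aims. The first is to prove the prediction, with no moment assumption on the steps and for any finite set of traps. The second is to describe the walk at and below the threshold, where the stationary equation of \cite{FBGM17} says only that the limiting density is zero. We find that the critical walk differs from both neighboring phases. We have not found its behavior in the literature, even as a prediction.

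\subsection{Model}
Let $p$ be a symmetric probability mass function on $\Z^d$ whose support generates $\Z^d$, and put $P(x,y):=p(y-x)$. Let $q\in(0,1)$. Let $\gamma:\Z^d\to[0,1)$ be such that the set of traps $A:=\{x:\gamma(x)>0\}$ is finite and non-empty. The walk starts at a fixed site $X_0=x_0$. Its occupation measure is
\[
\mu_n(y):=\frac{1}{n+1}\,\#\{0\le k\le n: X_k=y\}.
\]
Given $X_0,\dots,X_n$, the next position is chosen as follows:
\begin{itemize}
\item with probability $\gamma(X_n)$ the walker stays where it is;
\item with probability $(1-\gamma(X_n))(1-q)$ it makes a step with law $p$;
\item with probability $(1-\gamma(X_n))\,q$ it \emph{relocates} to a site drawn from $\mu_n$.
\end{itemize}
The case $A=\{0\}$ is the model of \cite{FBGM17}.

We write
\[
b:=\frac{q}{1-q},\qquad \lambda(x):=\frac{\gamma(x)}{1-\gamma(x)},\qquad D(x):=1+\lambda(x)=\frac1{1-\gamma(x)}.
\]
For $\eps\ge0$ consider the Green function and its weighted restriction to the traps,
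\[
g_\eps:=\sum_{j\ge0}(1+\eps)^{-j-1}P^j,\qquad
\bG_\eps:=\Big(\sqrt{\lambda(x)}\,g_\eps(x,y)\sqrt{\lambda(y)}\Big)_{x,y\in A}.
\]
The matrix $\bG_\eps$ is symmetric with positive entries. Let $\sigma(\eps)$ be its largest eigenvalue, with $\sigma(0)=\infty$ if $p$ is recurrent. The function $\sigma$ is continuous and strictly decreasing on $(0,\infty)$, and $\sigma(\eps)\uparrow\sigma(0)$ as $\eps\downarrow0$. Define
\begin{equation}\label{eq:qc}
q_c:=\frac1{1+\sigma(0)}.
\end{equation}
Thus $q>q_c$ if and only if $b\,\sigma(0)>1$, and $q_c>0$ if and only if $p$ is transient. For $q>q_c$ let $\eta$ be the unique root in $(0,1)$ of
\begin{equation}\label{eq:eta}
b\,(1-\eta)\,\sigma(b\eta)=1 ,
\end{equation}
and for $q\le q_c$ let $\eta:=0$. Finally, define $h:\Z^d\to(0,\infty)$ by
\begin{equation}\label{eq:h}
\begin{aligned}
h&=b(1-\eta)\,g_{b\eta}(\lambda h),\quad \textstyle\sum_x\lambda(x)h(x)^2=1, &&\text{if } q\ge q_c,\\
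h&=\one+b\,g_0(\lambda h), &&\text{if } q<q_c .
\end{aligned}
\end{equation}
Restricted to $A$ these are finite linear systems. The first has a unique positive solution by the Perron--Frobenius theorem, and the second because $b\,\sigma(0)<1$. The function $h$ is bounded, since $g_\eps(x,y)\le g_\eps(0,0)$.

The transition itself needs no further hypothesis. For the finer results we assume the following, where $\hat p$ is the characteristic function of $p$.

\medskip\noindent
{\bf (S)} For some $\alpha\in(0,2]$ we have $1-\hat p(\xi)\sim\psi(\xi)$ as $\xi\to0$, where $\psi$ is continuous, homogeneous of degree $\alpha$ and positive on $\R^d\setminus\{0\}$.

\medskip\noindent
This covers all steps with finite variance ($\alpha=2$) and the usual L\'evy flights. Under (S) let $Z$ be a stable random vector with characteristic function $e^{-\psi}$, and let $\phi$ be its density. Then $q_c>0$ if and only if $d>\alpha$ (see Lemma \ref{lem:free}), and in that case we put
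\[
\kappa:=\frac d\alpha>1,\qquad \theta:=\min(1,\kappa-1),\qquad
\ell_n:=\Big(\frac{1-q}{q}\log n\Big)^{1/\alpha}.
\]

\subsection{Notations}
\begin{itemize}
\item Matrices indexed by $\Z^d$ act on functions from the left and on measures from the right. For a measure $V$ we write $Vf=\sum_xV(x)f(x)$ and $|V|=V\one$, where $\one$ is the constant function. The indicator of a site $y$ is $\one_y$.
\item We use $D$ also for the diagonal matrix with entries $D(x)$. The space $\ell^2(D)$ has the inner product $\langle f,f'\rangle_D=\sum_xD(x)f(x)f'(x)$.
\item Bold letters other than $\one$ are vectors and matrices indexed by $A$. Convolution on $[0,\infty)$ is written $*$, and a tilde denotes a Laplace transform.
\item The total variation distance is $\|\mu-\mu'\|$, and $\Rightarrow$ is weak convergence.
\item The image of $\mu_n$ under $x\mapsto x/\ell_n$ is denoted by $\mu_n^{\mathrm{sc}}$.
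\item The positive constants $C,c,\delta$ may change from line to line. They never depend on time, nor on the variable site $x$.
\end{itemize}

\subsection{Outline}
Section \ref{sec:results} contains the results. Section \ref{sec:aux} develops the urn representation and reduces almost sure statements to estimates on a semigroup. Section \ref{sec:proofs} proves these estimates and the main results. Section \ref{sec:general} applies them to infinite lines and planes of traps. A lemma on convolutions is proved in the appendix.

\section{Main Results}\label{sec:results}

\subsection{The Phase Transition}

\begin{theorem}\label{thm:main}
Let $q_c$ be given by \eqref{eq:qc}.
\begin{enumerate}
\item[(i)] If $q>q_c$, then $h$ is summable, and the probability distribution $\nu:=Dh/\sum_xD(x)h(x)$ satisfies $\sum_x\gamma(x)\nu(x)=\eta$. As $n\to\infty$,
\[
\|\mu_n-\nu\|\longrightarrow0\ \text{ a.s.}\qquad\text{and}\qquad \|\PP(X_n\in\cdot)-\nu\|\longrightarrow0 .
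\]
Moreover, for all $x,y$,
\[
\PP(X_m=x,X_n=y)-\PP(X_m=x)\,\PP(X_n=y)\longrightarrow0\quad\text{as } n-m\to\infty .
\]
\item[(ii)] If $q\le q_c$, then for every $y$ we have $\mu_n(y)\to0$ a.s.\ and $\PP(X_n=y)\to0$.
\end{enumerate}
\end{theorem}

The last assertion of (i) says that the decoupling approximation is asymptotically exact. For one trap we recover the formulas predicted in \cite{FBGM17}.

\begin{cor}\label{cor:one}
Let $A=\{0\}$ and write $\gamma=\gamma(0)$. Then $q_c$ is given by \eqref{eq:qc-one}. For $q>q_c$, the number $\nu_0:=\nu(0)$ is the unique solution in $(0,1/\gamma)$ of
\[
\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\xi}{(1-q)(1-\hat p(\xi))+q\gamma\nu_0}=\frac{1-\gamma}{q\gamma(1-\gamma\nu_0)},
\]
and
\[
\hat\nu(\xi)=\frac{\gamma\nu_0\,\big(1-(1-q)\hat p(\xi)\big)}{(1-q)(1-\hat p(\xi))+q\gamma\nu_0}.
\]
\end{cor}

The next theorem describes the approach to the threshold from above.

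\begin{theorem}\label{thm:exp}
Assume (S) with $d>\alpha$. There is $c>0$ such that, as $q\downarrow q_c$,
\[
\eta\sim c\,(q-q_c)^{1/\theta}\quad\text{if } d\ne2\alpha,\qquad
\eta\sim \frac{c\,(q-q_c)}{|\log(q-q_c)|}\quad\text{if } d=2\alpha .
\]
If $Y$ has law $\nu$, then $(b\eta)^{1/\alpha}Y\Rightarrow \mathcal E^{1/\alpha}Z$, where $\mathcal E$ is a standard exponential variable independent of $Z$.
\end{theorem}

So the localization length $(b\eta)^{-1/\alpha}$ diverges with exponent $1/\min(\alpha,d-\alpha)$. For steps of finite variance this exponent is $1$ when $d=3$ and $1/2$ when $d\ge4$. For one trap the exponents were computed in \cite{FBGM17,BFGM19} from the equation in Corollary \ref{cor:one}. Given Theorem \ref{thm:main}, the proof of Theorem \ref{thm:exp} is an extension of that computation.

\subsection{Limit Theorems Below the Threshold}

\begin{theorem}\label{thm:sub}
Assume (S) and $q<q_c$. Then $X_n/\ell_n\Rightarrow Z$. Almost surely, $\mu_n^{\mathrm{sc}}$ converges weakly to the law of $Z$, and for every $y\in\Z^d$
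\[
\mu_n(y)\sim\frac{h(y)}{1-\gamma(y)}\,\frac{\phi(0)}{\ell_n^{\,d}} .
\]
\end{theorem}

The traps are thus invisible on the scale $\ell_n$, and change the local occupation only by a constant factor.

\subsection{Limit Theorems at the Threshold}

\begin{theorem}\label{thm:crit}
Assume (S) with $d>\alpha$, and let $q=q_c$. Put $Z_*:=(1-U^{1/\theta})^{1/\alpha}Z$, where $U$ is uniform on $(0,1)$ and independent of $Z$. Then $X_n/\ell_n\Rightarrow Z_*$. Almost surely, $\mu_n^{\mathrm{sc}}$ converges weakly to the law of $Z_*$, and for every $y\in\Z^d$
\[
\mu_n(y)\sim\frac{D(y)h(y)}{\sum_x\lambda(x)h(x)}\,\frac{\theta}{\log n}.
\]
In particular, almost surely,
\[
\sum_y\gamma(y)\mu_n(y)\sim\frac{\theta}{\log n}.
\]
\end{theorem}

The last constant does not depend on the number, the positions or the strengths of the traps. For the simple random walk the three regimes read as follows.

\begin{cor}\label{cor:srw}
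Let $p$ be the step distribution of the simple random walk, with one trap of strength $\gamma$ at the origin. If $d\le2$, the walk is localized for every $q$. If $d\ge3$, then almost surely
\[
\mu_n(0)\sim
\begin{cases}
\dfrac{q_c(1-q)}{(1-\gamma)(q_c-q)}\Big(\dfrac{d\,q}{2\pi(1-q)\log n}\Big)^{d/2} & \text{if } q<q_c,\\[3mm]
\dfrac{\theta}{\gamma\log n} & \text{if } q=q_c,\\[3mm]
\nu_0>0 & \text{if } q>q_c,
\end{cases}
\]
where $\theta=1/2$ for $d=3$ and $\theta=1$ for $d\ge4$. The limit of $X_n/\sqrt{\log n}$ is Gaussian for $q<q_c$, and a non-degenerate scale mixture of Gaussians for $q=q_c$.
\end{cor}

\noindent{\bf Remark:}
We do not treat asymmetric steps, impurities which change the relocation probability by a mechanism other than trapping, or a positive density of traps.

\subsection{Sketch of the Main Tools Used in the Proofs}
Our starting point is the method of Bandyopadhyay and Thacker \cite{BT17}. For a balanced urn whose replacement matrix is that of a random walk, they represent the color of a drawn ball as the position of that walk at an independent random time. They then pass from the expected to the random configuration by an $L^2$ bound on martingales.

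The occupation measure of our walk is an urn with colors in $\Z^d$, but it is not balanced, since stretches of path which meet a trap last longer. After the continuous time embedding of Athreya and Karlin \cite{AK68} the representation survives, with a weight. The expected urn is the law of a sampled point on a path of the underlying walk, where the path gains a factor $D(x)$ each time it is sampled at $x$ (Theorem \ref{thm:rep}). This is a pinning model whose length is of order $\log n$, and $q_c$ is its critical point.

We analyze the pinning model by the renewal and spectral methods which are standard in that subject \cite{Gi07,CKMV09}. Scale mixtures like $Z_*$ are familiar there. To return to the random urn, we apply the representation at time $s$ conditionally on the state at a time of order $(\log s)^2$. The $L^2$ error is then smaller than every power of $s$, so no spectral gap is needed. Conditioning on an earlier time is a classical device for strong laws of branching processes; see \cite{AH76}.

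\section{Auxiliary Results}\label{sec:aux}

Cut the trajectory into \emph{runs}, starting a new run with each relocation. A run is a Markov chain which is killed at each step with probability at least $\eps_0:=q(1-\max\gamma)>0$. Write $\Delta$ for the counting measure of the sites occupied during a run, and $\EE_x$ for the expectation when the run starts at $x$. Define
\[
K:=q\sum_{j\ge0}(1-q)^jP^j,\qquad B:=KD-K .
\]
The matrix $K$ is symmetric, stochastic and translation invariant, and all its entries are positive. Also $Bf=K(\lambda f)$.

A run makes at least $j$ random walk steps with probability $(1-q)^j$, and each of its sojourns at $y$ has mean length $D(y)$. Hence $\EE_x\Delta f=Gf(x)$, where $G:=q^{-1}KD$. For bounded $f\ge0$ the Markov property gives $\EE_x(\Delta f)^2\le2G(f\,Gf)(x)$. Thus
\begin{equation}\label{eq:run}
q\,\EE_x\Delta f=KDf(x),\qquad q\,\EE_x(\Delta f)^2\le C\|f\|_\infty KDf(x).
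\end{equation}

Let $U_j$ be the counting measure of the first $j$ runs. Given these runs, the next one starts at a site drawn from $U_j/|U_j|$. Let $(V_s)_{s\ge0}$ pass through $U_1,U_2,\dots$, staying at $U_j$ for a conditionally independent exponential time of rate $q|U_j|$. Then $V$ is a Markov jump process: for each $x$, at rate $qV_s(x)$, it gains an independent run started at $x$. Its total mass is dominated by a branching process with geometric jumps, so it does not explode and has finite moments. Let $(\FF_s)$ be its filtration. When working with $V$ we condition on the first run, so that $V_0$ is a fixed measure of finite support.

Introduce the semigroups
\[
Q_s:=e^{s(K-I)},\qquad T_s:=e^{s(KD-I)} .
\]
Both have non-negative entries, $Q_s$ is stochastic, and Duhamel's formula gives
\begin{equation}\label{eq:duh}
T_s=Q_s+\int_0^sT_vBQ_{s-v}\,dv=Q_s+\int_0^sQ_vBT_{s-v}\,dv .
\end{equation}
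In particular,
\begin{equation}\label{eq:mass}
T_s\one=\one+\int_0^sT_vB\one\,dv .
\end{equation}

\begin{theorem}\label{thm:rep}
Let $(S_j)$ be the random walk with steps $p$ started at $x$. Let $0=\tau_0\le\tau_1\le\cdots$ have i.i.d.\ increments with law $q(1-q)^j$, $j\ge0$, and let $(N_s)$ be a Poisson process of rate one. Take the three independent. Then for bounded $f$ and $0\le u\le s$,
\[
\EE[V_sf\mid\FF_u]=e^{s-u}\,V_uT_{s-u}f,\qquad
T_sf(x)=\EE\Big[f\big(S_{\tau_{N_s}}\big)\prod_{i=1}^{N_s}D(S_{\tau_i})\Big].
\]
\end{theorem}

\begin{proof}
By \eqref{eq:run}, $V_vf$ has compensator $\int_0^v V_rKDf\,dr$. The function $f_v:=e^{-v}T_{s-v}f$ satisfies $\partial_vf_v=-KDf_v$. So $V_vf_v$, $0\le v\le s$, is a square integrable martingale, which proves the first formula. The chain $(S_{\tau_i})_{i\ge0}$ has transition matrix $K$, and $T_s=e^{-s}\sum_js^j(KD)^j/j!$. This proves the second.
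\end{proof}

For $z\ge0$ put
\[
R_z:=\int_0^\infty e^{-zs}Q_sK\,ds=\sum_{j\ge1}(1+z)^{-j}K^j .
\]
Since $K^{-1}=I+(I-P)/b$, for $z>0$ we have
\begin{equation}\label{eq:R}
R_z=\big((1+z)K^{-1}-I\big)^{-1}=\frac b{1+z}\,g_{bz/(1+z)} .
\end{equation}
By monotone convergence $R_0=b\,g_0$. Now set
\[
\rho:=\frac\eta{1-\eta},\qquad \oV_s:=e^{-(1+\rho)s}V_s,\qquad \oT_s:=e^{-\rho s}T_s .
\]
Note that $\rho=0$ for $q\le q_c$.

\begin{lem}\label{lem:h}
We have $KDh=(1+\rho)h$ and $\oT_s\one\le C(1+s)$. The operator $KD$ is self-adjoint on $\ell^2(D)$, with spectrum in $[0,1+\rho]$. Any eigenfunction in $\ell^2(D)$ with eigenvalue $1+\rho$ is a multiple of $h$.
\end{lem}

\begin{proof}
By \eqref{eq:R}, equation \eqref{eq:h} reads $h=\iota\one+R_\rho(\lambda h)$, where $\iota=1$ if $q<q_c$ and $\iota=0$ otherwise. We have $KR_\rho=(1+\rho)R_\rho-K$ and $\iota\rho=0$. Therefore $Kh=(1+\rho)h-K(\lambda h)$, which is the first claim.

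Since $A$ is finite, $\lambda\le CDh$, so $B\one\le Ch$ and $T_vB\one\le Ce^{\rho v}h$. The second claim follows from \eqref{eq:mass}.

The kernel $D(x)K(x,y)D(y)$ is symmetric. It is positive semidefinite, because the characteristic function of $K(0,\cdot)$ is $\hat K=(1+(1-\hat p)/b)^{-1}>0$. Summing the inequality
\[
2f(x)f(y)\le f(x)^2\frac{h(y)}{h(x)}+f(y)^2\frac{h(x)}{h(y)}
\]
against this kernel gives $\langle f,KDf\rangle_D\le(1+\rho)\langle f,f\rangle_D$. As $K$ has positive entries, equality forces $f/h$ to be constant.
\end{proof}

The next theorem is the $L^2$ bound.

\begin{theorem}\label{thm:L2}
\begin{enumerate}
\item[(i)] For complex $f$ with $\|f\|_\infty\le1$ and $0\le u\le s$,
\[
\EE\big|\oV_sf-\oV_u\oT_{s-u}f\big|^2\le C(1+s)^3e^{-u}.
\]
\item[(ii)] Almost surely $\oV_sh$ converges to a limit $W\in(0,\infty)$. In particular $\liminf_s|\oV_s|>0$.
\end{enumerate}
\end{theorem}

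\begin{proof}
By the proof of Theorem \ref{thm:rep}, $\oV_v\oT_{s-v}f$ is a martingale in $v$. Its predictable quadratic variation has density
\begin{equation}\label{eq:qv}
e^{-2(1+\rho)v}\sum_xq\,V_v(x)\,\EE_x\big|\Delta\oT_{s-v}f\big|^2 .
\end{equation}
By \eqref{eq:run} and Lemma \ref{lem:h}, this is at most $C(1+s)^2e^{-v}|\oV_v|$. Also $\EE|\oV_v|=V_0\oT_v\one\le C(1+v)$. Integrating over $[u,s]$ gives (i).

Now take $f=h$. Then $\oT_sh=h$, so $\oV_sh$ is a martingale, and by \eqref{eq:run} the density \eqref{eq:qv} is at most $Ce^{-(1+\rho)v}\oV_vh$. Hence the martingale converges a.s.\ and in $L^2$ to some $W$, and
\[
\EE[W\mid\FF_u]=\oV_uh,\qquad \operatorname{Var}(W\mid\FF_u)\le Ce^{-(1+\rho)u}\,\oV_uh .
\]
By Chebyshev's inequality, $\PP(W=0\mid\FF_u)\le C/V_uh$. Runs started at $x_0$ are added at rate at least $q$, so $V_uh\ge h(x_0)V_u(x_0)\to\infty$ a.s. Thus $\PP(W=0)=0$. The last claim holds because $h$ is bounded.
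\end{proof}

We shall let $s\to\infty$ along the grid $\TT:=\{\sqrt j:j\ge256\}$, and we put $u=u(s):=\lfloor\log_2s\rfloor^2$. Then $u\le s$ and $u=o(s)$, while $e^{-u/4}$ decays faster than every power of $s$. Let $w(x):=1+|x|^{\alpha/2}$ when (S) is assumed, and $w:=\one$ otherwise.

\begin{theorem}\label{thm:transfer}
Let $(f_s)_{s\in\TT}$ be non-random complex functions with $\|f_s\|_\infty\le1$.
\begin{enumerate}
\item[(i)] Almost surely, $\oV_sf_s=\oV_u\oT_{s-u}f_s+O(e^{-u/4})$ along $\TT$.
\item[(ii)] Let $c_s\ge s^{-C}$ for large $s$, and let $L$ be a constant. Suppose that, uniformly in $x$,
\[
c_s^{-1}\,\oT_{s-u}f_s(x)=(L+o(1))\,h(x)+O\big(s^{-\delta}w(x)\big).
\]
Then $c_s^{-1}\oV_sf_s\to LW$ a.s.\ along $\TT$.
\end{enumerate}
\end{theorem}

\begin{proof}
The interval $[2^m,2^{m+1})$ contains at most $4^{m+1}$ points of $\TT$, and $u=m^2$ on it. By Theorem \ref{thm:L2}(i), at each of these points the error exceeds $e^{-u/4}$ with probability at most $C8^me^{-m^2/2}$. The Borel--Cantelli lemma gives (i).

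For (ii) we first show that
\begin{equation}\label{eq:w}
\oT_uw\le w+C(1+u)^2 .
\end{equation}
For $w=\one$ this follows from Lemma \ref{lem:h}. Under (S) we have $1-\hat K(\xi)\le C|\xi|^\alpha$. The identity $|t|^{\alpha/2}=c\int_0^\infty(1-\cos rt)\,r^{-1-\alpha/2}dr$, applied to each coordinate, then gives
\begin{equation}\label{eq:mom}
\sum_yK(0,y)\,w(y)<\infty .
\end{equation}
As $x\mapsto|x|^{\alpha/2}$ is subadditive, $Q_vw\le w+Cv$. By \eqref{eq:duh}, \eqref{eq:mass} and the finiteness of $A$, we get $T_uw\le w+Cu+C(1+u)T_u\one$. This proves \eqref{eq:w}.

Therefore $\EE\,\oV_{m^2}w\le Cm^4$, and a.s.\ $\oV_{m^2}w\le m^6$ for all large $m$. So $s^{-\delta}\oV_uw\to0$ a.s. Integrating the hypothesis against $\oV_u$, and using (i) and $\oV_uh\to W$, we obtain (ii).
\end{proof}

The last lemma of this section leads back to the walk. For large $n$ let $s=s(n)$ be the largest point of $\TT$ with $|V_s|\le n+1$, and let $s'$ be the next point of $\TT$. Since $V_s$ and $V_{s'}$ count initial segments of the trajectory,
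\begin{equation}\label{eq:sandwich}
V_s\le(n+1)\mu_n\le V_{s'} .
\end{equation}
For a probability distribution $\mu$ put $\Phi(\mu):=\mu KD/|\mu KD|$.

\begin{lem}\label{lem:back}
\begin{enumerate}
\item[(i)] Almost surely, as $n\to\infty$,
\[
|V_s|\sim|V_{s'}|\sim n,\qquad (1+\rho)s\sim\log n,\qquad \big\|\mu_n-V_s/|V_s|\big\|\to0 .
\]
\item[(ii)] For all $k,j\ge1$,
\[
\big\|\PP(X_{k+j}\in\cdot\mid X_0,\dots,X_k)-\Phi(\mu_k)\big\|\le(1-\eps_0)^j+j^2/k .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:L2}(i) with $f=\one$ to consecutive points $s<s'$ of $\TT$. By the Borel--Cantelli lemma, $|\oV_{s'}|=\oV_s\oT_{s'-s}\one+o(1)$ a.s. Since $s'-s\to0$, we have $\oT_{s'-s}\one\to\one$ uniformly. As $\liminf|\oV_s|>0$, it follows that $|V_{s'}|\sim|V_s|$. Further, $\PP(|\oV_s|>s^4)\le Cs^{-3}$ is summable over $\TT$, so $\log|V_s|\sim(1+\rho)s$. Now (i) follows from \eqref{eq:sandwich}.

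For (ii), consider the Markov chain which follows the rules of the walk, but always relocates according to the fixed distribution $\mu_k$. Since $\|\mu_{k+i}-\mu_k\|\le i/k$, it can be coupled with the walk for $j$ steps, except on an event of probability at most $j^2/k$. It regenerates at each relocation, so by \eqref{eq:run} its invariant distribution is $\Phi(\mu_k)$. Each row of its transition matrix dominates $\eps_0\mu_k$. Hence after $j$ steps its law is within $(1-\eps_0)^j$ of $\Phi(\mu_k)$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proofs for the Phase Transition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Case I:} $q>q_c$. The columns of $g_{b\eta}$ are summable, so $h$ is summable and belongs to $\ell^2(D)$. By Lemma \ref{lem:h} and the symmetry of $K$,
\begin{equation}\label{eq:nu}
\nu KD=(1+\rho)\,\nu .
\end{equation}
Multiply \eqref{eq:nu} by $1-\gamma=1/D$ and sum. This gives $1=(1+\rho)(1-\sum_x\gamma(x)\nu(x))$, that is, $\sum_x\gamma(x)\nu(x)=\eta$.

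The operator $KD$ on $\ell^2(D)$ is unitarily equivalent to $D^{1/2}KD^{1/2}$ on $\ell^2$. The latter differs from $K$ by an operator of finite rank. By Weyl's theorem on the essential spectrum, the spectrum of $KD$ above $1$ consists of isolated eigenvalues. By Lemma \ref{lem:h}, the largest is $1+\rho$ and it is simple. So there is $\delta\in(0,\rho)$ such that, for each $f\in\ell^2(D)$,
\begin{equation}\label{eq:gap}
\Big\|\oT_sf-\frac{\langle h,f\rangle_D}{\langle h,h\rangle_D}\,h\Big\|_\infty=O(e^{-\delta s}).
\end{equation}
This also holds for $f=\one$. Indeed, \eqref{eq:mass} gives
\[
\oT_s\one=e^{-\rho s}\one+\int_0^se^{-\rho(s-v)}\,\oT_vB\one\,dv ,
\]
where $B\one=KD\one-\one$ lies in $\ell^2(D)$, and $\langle h,B\one\rangle_D=\rho\langle h,\one\rangle_D$ by \eqref{eq:nu}.

Apply Theorem \ref{thm:transfer}(ii) to $\one_y$ and to $\one$, with $c_s=1$. Since $W>0$,
\[
\frac{V_s(y)}{|V_s|}\longrightarrow\frac{\langle h,\one_y\rangle_D}{\langle h,\one\rangle_D}=\nu(y)\qquad\text{a.s.\ along }\TT .
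\]
By Lemma \ref{lem:back}(i) and Scheff\'e's lemma, $\|\mu_n-\nu\|\to0$ a.s.

The map $\Phi$ is continuous in total variation, and $\Phi(\nu)=\nu$ by \eqref{eq:nu}. Let $n-m\to\infty$, and use Lemma \ref{lem:back}(ii) with $j=\min(n-m,\lfloor n^{1/3}\rfloor)$ and $k=n-j\ge m$. We obtain
\[
\EE\,\big\|\PP(X_n\in\cdot\mid X_0,\dots,X_m)-\nu\big\|\longrightarrow0 .
\]
This implies the two remaining claims of (i).

\medskip\noindent
{\bf Case II:} $q\le q_c$. Fix $y$. Since $\rho=0$, Lemma \ref{lem:h} and the spectral theorem show that $T_s\one_y$ converges in $\ell^2(D)$, and hence uniformly. So
\[
\epsilon_s:=\sup_{v\ge s/2}\|T_v\one_y-T_s\one_y\|_\infty\longrightarrow0 .
\]
We have $B\one\ge c\one_y$ with $c=B\one(y)>0$. By \eqref{eq:mass}, both $T_s\one\ge\one$ and $T_s\one\ge\frac{cs}2(T_s\one_y-\epsilon_s\one)$. Therefore
\[
T_s\one_y\le\Big(\frac2{cs}+\epsilon_s\Big)T_s\one .
\]
Applying Theorem \ref{thm:transfer}(i) to $\one_y$ and to $\one$, we get $\oV_s(y)\le o(1)|\oV_s|+o(1)$ a.s.\ along $\TT$. By Theorem \ref{thm:L2}(ii) and Lemma \ref{lem:back}(i), $\mu_n(y)\to0$ a.s.

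The columns of $K$ are summable, so $\mu_kK(y)\to0$ a.s.\ for every $y$, by dominated convergence. As $D=1$ outside $A$, it follows that $\|\Phi(\mu_k)-\mu_kK\|\to0$ a.s. Lemma \ref{lem:back}(ii) now gives
\begin{equation}\label{eq:law}
\big\|\PP(X_n\in\cdot)-\EE[\mu_kK]\big\|\longrightarrow0,\qquad k=n-\lfloor n^{1/3}\rfloor .
\end{equation}
In particular $\PP(X_n=y)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
For any finite $A$ and $q>q_c$, equation \eqref{eq:h} and the identities $Dh=h+\lambda h$ and $\lambda h=\gamma Dh$ give $\nu=\gamma\nu+b(1-\eta)g_{b\eta}(\gamma\nu)$. Taking Fourier transforms,
\begin{equation}\label{eq:nuhat}
\hat\nu(\xi)=\widehat{\gamma\nu}(\xi)\,\frac{1+b-\hat p(\xi)}{1+b\eta-\hat p(\xi)} .
\end{equation}
If $A=\{0\}$, then $\widehat{\gamma\nu}=\eta=\gamma\nu_0$ and
\[
\sigma(\eps)=\frac{\lambda(0)}{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\xi}{1+\eps-\hat p(\xi)},\qquad \sigma(0)=\frac{\lambda(0)}{\pe}.
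\]
Substitute these in \eqref{eq:qc}, \eqref{eq:eta} and \eqref{eq:nuhat}.
\end{proof}

\subsection{Proofs for the Critical Exponents}
From now on we assume (S). Put $a(s):=Q_s(0,0)$. Call a function $f\ge0$ \emph{admissible} if $0<\sum_xf(x)w(x)<\infty$, and write $\|f\|_1=\sum_xf(x)$. By \eqref{eq:mom}, the functions $\one_y$, $K\one_y$ and $B\one$ are admissible.

\begin{lem}\label{lem:free}
The function $a$ is decreasing, and $a(s)\sim\phi(0)(s/b)^{-d/\alpha}$. For admissible $f$, uniformly in $x$,
\begin{equation}\label{eq:free}
Q_sf(x)\le a(s)\|f\|_1,\qquad Q_sf(x)=a(s)\big[\|f\|_1+O(s^{-1/2}w(x))\big].
\end{equation}
Also $e^{s(P-I)}(x,y)\sim\phi(0)s^{-d/\alpha}$ for fixed $x,y$. In particular, $p$ is transient if and only if $d>\alpha$.
\end{lem}

\begin{proof}
By Fourier inversion,
\[
Q_s(x,y)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{-s(1-\hat K(\xi))}\cos\langle\xi,x-y\rangle\,d\xi .
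\]
So $a$ is decreasing and $Q_s(x,y)\le a(s)$. We have $1-\hat K\sim\psi/b$ at the origin. By irreducibility, $1-\hat K(\xi)\ge c|\xi|^\alpha$ on the whole cube. Rescaling $\xi$ by $(s/b)^{-1/\alpha}$ and using dominated convergence gives the asymptotics of $a$. Since $1-\cos t\le2|t|^{\alpha/2}$, the same rescaling gives
\[
a(s)-Q_s(x,y)\le Ca(s)s^{-1/2}|x-y|^{\alpha/2}\le Ca(s)s^{-1/2}w(x)w(y),\qquad s\ge1 .
\]
This proves \eqref{eq:free}. The argument for $e^{s(P-I)}$ is identical, with $1-\hat p$ in place of $1-\hat K$. Finally, $g_0=\int_0^\infty e^{s(P-I)}ds$.
\end{proof}

In the rest of this section $d>\alpha$, so that $a$ is integrable. Let $\omega(\eps):=\eps^\theta$ if $\kappa\ne2$, and $\omega(\eps):=\eps\log(1/\eps)$ if $\kappa=2$.

\begin{lem}\label{lem:sigma}
There is $c>0$ such that $\sigma(0)-\sigma(\eps)\sim c\,\omega(\eps)$ as $\eps\downarrow0$.
\end{lem}

\begin{proof}
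For $x,y\in A$, Lemma \ref{lem:free} gives
\[
g_0(x,y)-g_\eps(x,y)=\int_0^\infty(1-e^{-\eps s})\,e^{s(P-I)}(x,y)\,ds\sim c_{xy}\,\omega(\eps)
\]
with $c_{xy}>0$. Let $\bv_\eps$ be the positive unit eigenvector of $\bG_\eps$. The top eigenvalue of $\bG_0$ is simple, so $\bv_\eps\to\bv_0$. The claim follows from
\[
(\sigma(0)-\sigma(\eps))\,\bv_0^T\bv_\eps=\bv_0^T(\bG_0-\bG_\eps)\bv_\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $b_c:=q_c/(1-q_c)=1/\sigma(0)$. By \eqref{eq:eta} we have $\eta\le1-b_c/b$, so $\eta\to0$ as $q\downarrow q_c$. Taking logarithms in \eqref{eq:eta} and using Lemma \ref{lem:sigma},
\[
\log\frac b{b_c}=-\log(1-\eta)+\log\frac{\sigma(0)}{\sigma(b\eta)}\sim c\,\omega(\eta).
\]
Inverting $\omega$ gives the first claim. The measure $\gamma\nu$ has mass $\eta$ and lives on the fixed finite set $A$. So \eqref{eq:nuhat} and (S) give $\hat\nu((b\eta)^{1/\alpha}\xi)\to1/(1+\psi(\xi))$. This is the characteristic function of $\mathcal E^{1/\alpha}Z$.
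\end{proof}

\subsection{Proofs Below the Threshold}
We first set up some identities which hold for all $q\le q_c$. Fix an admissible $f$. Define a matrix $\bk$, a row vector $\bl_x$ and column vectors $\be,\br,\bn$, all indexed by $A$, by
\begin{gather*}
\be_y:=\sqrt{\lambda(y)},\qquad \bl_x(s)_y:=Q_sK(x,y)\,\be_y,\qquad \bk(s)_{xy}:=\be_x\,\bl_x(s)_y,\\
\br(s)_y:=\be_y\,Q_sf(y),\qquad \bn(s)_y:=\be_y\,T_sf(y).
\end{gather*}
By \eqref{eq:free}, the entries of $\bl_x(s)$, $\bk(s)$ and $\br(s)$ are at most $Ca(s)$, uniformly in $x$. The second form of \eqref{eq:duh} reads
\begin{equation}\label{eq:ren}
T_sf(x)=Q_sf(x)+(\bl_x*\bn)(s).
\end{equation}
Restricting it to $A$ gives $\bn=\br+\bk*\bn$, and iteration gives
\begin{equation}\label{eq:n}
\bn=\br+\bm*\br,\qquad \bm:=\sum_{j\ge1}\bk^{*j}.
\end{equation}
Taking $f=\be_yK\one_y$ shows that $\bm(s)_{xy}=\be_x\,T_sK(x,y)\,\be_y$. By \eqref{eq:R},
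\begin{equation}\label{eq:khat}
\tilde\bk(z)=\frac b{1+z}\,\bG_{bz/(1+z)},\qquad \bM:=\tilde\bk(0)=b\,\bG_0 .
\end{equation}
Let $\bv_y:=\be_yh(y)$. Since $\int_0^\infty Q_s\,ds=I+R_0$ and $R_0$ is symmetric,
\begin{equation}\label{eq:ints}
\int_0^\infty\bl_x(s)\bv\,ds=R_0(\lambda h)(x),\qquad
\int_0^\infty\bv^T\br(s)\,ds=\sum_xf(x)\big(\lambda h+R_0(\lambda h)\big)(x).
\end{equation}

For the scaling limits, fix $\xi\in\R^d$ and put
\[
\chi_s(x):=\exp\big(i\langle\xi,x\rangle(s/b)^{-1/\alpha}\big),\qquad
\psi_s:=s\big(1-\hat K(\xi(s/b)^{-1/\alpha})\big).
\]
Then $\psi_s\ge0$, $\psi_s\to\psi(\xi)$ and $Q_v\chi_s=e^{-v\psi_s/s}\chi_s$. Since $\chi_s\to1$ on $A$, we have $|B\chi_s-B\one|\le o(1)B\one$. With $t:=s-u(s)\sim s$, the first form of \eqref{eq:duh} therefore gives, uniformly in $x$,
\begin{equation}\label{eq:char}
T_t\chi_s(x)=e^{-t\psi_s/s}\chi_s(x)+\int_0^t\big(e^{-(t-v)\psi_s/s}+o(1)\big)\,T_vB\one(x)\,dv ,
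\end{equation}
where the $o(1)$ is also uniform in $v$.

\begin{lem}\label{lem:sub}
Let $q<q_c$ and let $f$ be admissible. Then $T_sf\le Ca(s)$ and, uniformly in $x$,
\[
T_sf(x)=a(s)\big[\langle h,f\rangle_D\,h(x)+o(1)+O(s^{-1/2}w(x))\big].
\]
\end{lem}

\begin{proof}
The matrix $\bM$ has spectral radius $b\,\sigma(0)<1$. By \eqref{eq:free}, \eqref{eq:n} and Lemma \ref{lem:conv} of the appendix, $\bn(s)/a(s)$ is bounded and has a limit $\bn_\infty$. Split the convolution in \eqref{eq:ren} at $s/2$. Since $a(s/2)\le Ca(s)$, we get $T_sf\le Ca(s)$. By dominated convergence and \eqref{eq:free}, uniformly in $x$,
\begin{align*}
\int_0^{s/2}\bl_x(v)\bn(s-v)\,dv&=a(s)\Big[\int_0^\infty\bl_x(v)\bn_\infty\,dv+o(1)\Big],\\
\int_0^{s/2}\bl_x(s-v)\bn(v)\,dv&=a(s)\Big[\int_0^\infty\be^T\bn(v)\,dv+o(1)+O(s^{-1/2}w(x))\Big].
\end{align*}
So the stated expansion holds with the leading term
\[
H(x):=c_f+\int_0^\infty\bl_x(v)\bn_\infty\,dv,\qquad c_f:=\|f\|_1+\int_0^\infty\be^T\bn(v)\,dv .
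\]
Taking $x=y\in A$ shows that $(\bn_\infty)_y=\be_yH(y)$. Hence $H=c_f\one+R_0(\lambda H)$, and so $H=c_fh$ by the uniqueness in \eqref{eq:h}.

It remains to compute $c_f$. By \eqref{eq:h}, $\bv=(I-\bM)^{-1}\be$, and by \eqref{eq:n}, $\int_0^\infty\bn=(I-\bM)^{-1}\int_0^\infty\br$. Thus $\int_0^\infty\be^T\bn=\int_0^\infty\bv^T\br$. Since $R_0(\lambda h)=h-\one$, \eqref{eq:ints} gives $c_f=\langle h,f\rangle_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
By Lemma \ref{lem:sub}, $T_vB\one\le Ca(v)$. So by \eqref{eq:mass}, $T_s\one$ increases to a bounded function $H$. Monotone convergence in the second form of \eqref{eq:duh} gives $H=\one+R_0(\lambda H)$. Therefore
\[
\one+\int_0^\infty T_vB\one\,dv=h .
\]
We also have $|\chi_s(x)-1|\le Cs^{-1/2}w(x)$. Dominated convergence in \eqref{eq:char}, with the bound $Ca(v)$, now yields
\[
T_t\chi_s(x)=e^{-\psi(\xi)}h(x)+o(1)+O(s^{-1/2}w(x))
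\]
uniformly in $x$. As $h\ge1$, Theorem \ref{thm:transfer}(ii) applies to $\chi_s$ with $c_s=1$. By Lemma \ref{lem:sub} it also applies to $\one_y$ with $c_s=a(s)$. Including the case $\xi=0$, we obtain, a.s.\ along $\TT$,
\[
\oV_s\chi_s\to We^{-\psi(\xi)},\qquad |\oV_s|\to W,\qquad \oV_s(y)\sim W\,a(s)D(y)h(y).
\]

The last relation gives $V_{s'}(y)\sim V_s(y)$ for consecutive points of $\TT$. By \eqref{eq:sandwich} and Lemma \ref{lem:back}(i), $\mu_n(y)\sim a(\log n)D(y)h(y)$. This is the local statement, because $a(\log n)\sim\phi(0)\ell_n^{-d}$.

By Fubini's theorem, almost surely $V_s\chi_s/|V_s|\to e^{-\psi(\xi)}$ for Lebesgue almost every $\xi$. Almost everywhere convergence of characteristic functions to a characteristic function implies weak convergence. So $V_s/|V_s|$, rescaled by $(s/b)^{1/\alpha}$, converges weakly to the law of $Z$. By Lemma \ref{lem:back}(i), so does $\mu_n^{\mathrm{sc}}$. Finally, $\mu_kK$ is the convolution of $\mu_k$ with a fixed distribution, and so has the same scaling limit. Hence $X_n/\ell_n\Rightarrow Z$ by \eqref{eq:law} and bounded convergence.
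\end{proof}

\subsection{Proofs at the Threshold}
Now let $q=q_c$. Then $h=R_0(\lambda h)$, and $\bv$ is the positive unit eigenvector of $\bM$, with eigenvalue $1$. Put
\[
\beta(s):=\bv^T\bm(s)\bv,\qquad \Sigma(s):=\int_0^s\beta(v)\,dv .
\]

\begin{lem}\label{lem:m}
The function $\beta$ is positive, non-increasing and regularly varying with index $\theta-1$, and $\Sigma(s)\sim s\beta(s)/\theta$. Moreover $\bm(s)/\beta(s)\to\bv\bv^T$.
\end{lem}

\begin{proof}
For a real vector $\by$ let $\varphi(x):=\be_x\by_x/D(x)$ on $A$, and $\varphi:=0$ elsewhere. By Lemma \ref{lem:h} and the spectral theorem,
\[
\by^T\bm(s)\by=\langle\varphi,T_sKD\varphi\rangle_D=\int_{[0,1]}\zeta\,e^{-s(1-\zeta)}\,dE_\varphi(\zeta)
\]
for a finite positive measure $E_\varphi$. So the symmetric matrix $\bm(s)$ is positive semidefinite, and $\by^T\bm(s)\by$ is non-increasing in $s$. Also $\beta>0$, since $\bm\ge\bk$ entrywise.

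Let $\Lambda(z)$ be the largest eigenvalue of $\tilde\bk(z)$. By \eqref{eq:khat} and Lemma \ref{lem:sigma},
\[
1-\Lambda(z)=1-\frac{\sigma(bz/(1+z))}{(1+z)\,\sigma(0)}\sim c\,\omega(z),\qquad z\downarrow0 .
\]
We have $\tilde\bk(z)\to\bM$. The eigenvalue $1$ of $\bM$ is simple, and the others have modulus less than $1$. Hence
\[
(1-\Lambda(z))\,\tilde\bm(z)=(1-\Lambda(z))\sum_{j\ge1}\tilde\bk(z)^j\longrightarrow\bv\bv^T .
\]
In particular $\tilde\beta(z)\sim1/(c\,\omega(z))$, which is regularly varying at $0$ with index $-\theta<0$. Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT87} gives $\Sigma(s)\sim\tilde\beta(1/s)/\Gamma(1+\theta)$. Since $\beta$ is monotone, the monotone density theorem \cite[Theorem 1.7.2]{BGT87} gives $\beta(s)\sim\theta\,\Sigma(s)/s$.

If $\by\perp\bv$, then by monotonicity
\[
s\,\by^T\bm(s)\by\le e\,\by^T\tilde\bm(1/s)\by=o\big(\tilde\beta(1/s)\big)=o(s\beta(s)).
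\]
By the Cauchy--Schwarz inequality, $\by^T\bm(s)\bv=o(\beta(s))$ as well. This proves the last claim.
\end{proof}

\begin{lem}\label{lem:crit}
For admissible $f$, uniformly in $x$,
\[
T_sf(x)=\beta(s)\big[(1+o(1))\,\langle h,f\rangle_D\,h(x)+O(s^{-(\kappa-1)/2})\big].
\]
In particular $T_sf\le C\beta(s)$ for all $s\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq:ren} and \eqref{eq:n},
\[
T_sf(x)=Q_sf(x)+(\bl_x*\br)(s)+\iint_{v+v'\le s}\bl_x(v)\,\bm(s-v-v')\,\br(v')\,dv\,dv' .
\]
The first two terms are $O(a(s))$. They are absorbed in the error term, because $a(s)/\beta(s)=s^{1-\kappa-\theta+o(1)}$. We split the double integral into three regions, and use that the entries of $\bm$ are at most $C\beta$.

First let $v,v'\le\sqrt s$. All quantities are non-negative and $\bv$ has positive entries, so by Lemma \ref{lem:m} this region contributes
\[
(1+o(1))\,\beta(s)\int_0^{\sqrt s}\bl_x(v)\bv\,dv\int_0^{\sqrt s}\bv^T\br(v')\,dv' .
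\]
By \eqref{eq:ints} and $R_0(\lambda h)=h$, the two integrals are $h(x)$ and $\langle h,f\rangle_D$, each up to an error of at most $C\int_{\sqrt s}^\infty a=O(s^{-(\kappa-1)/2})$.

Next let $\max(v,v')>\sqrt s$ and $s-v-v'\ge s/3$. This region contributes at most
\[
C\beta(s/3)\int_{\sqrt s}^\infty a=O\big(\beta(s)s^{-(\kappa-1)/2}\big).
\]

In the remaining region $s-v-v'<s/3$, so one of $v,v'$ exceeds $s/3$. Bound the corresponding factor by $Ca(s/3)$ and integrate the other two. The contribution is at most $Ca(s/3)\Sigma(s)=O(\beta(s)s^{1-\kappa})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By the symmetry of $K$ and Lemma \ref{lem:h},
\[
J:=\langle h,B\one\rangle_D=\sum_x\lambda(x)\,KDh(x)=\sum_x\lambda(x)h(x).
\]
We insert Lemma \ref{lem:crit}, with $f=B\one$, in \eqref{eq:char}. The first term of \eqref{eq:char} and the integral over $v\le\sqrt s$ are together $O(1+\Sigma(\sqrt s))=O(s^{-\theta/3}\Sigma(s))$. For $v\ge\sqrt s$ we have, uniformly in $x$ and $v$,
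\[
T_vB\one(x)=\beta(v)\big[(J+o(1))h(x)+O(s^{-(\kappa-1)/4})\big].
\]
Since $\Sigma(rs)/\Sigma(s)\to r^\theta$ for $0<r\le1$, and $t\sim s$,
\[
\frac1{\Sigma(s)}\int_{\sqrt s}^te^{-(t-v)\psi_s/s}\beta(v)\,dv\longrightarrow
F(\xi):=\int_0^1\theta r^{\theta-1}e^{-(1-r)\psi(\xi)}\,dr .
\]
The function $F$ is the characteristic function of $Z_*$. We conclude that, uniformly in $x$,
\[
T_t\chi_s(x)=\Sigma(s)\big[(JF(\xi)+o(1))\,h(x)+O(s^{-\delta})\big].
\]

Apply Theorem \ref{thm:transfer}(ii) to $\chi_s$ with $c_s=\Sigma(s)$, and, using Lemma \ref{lem:crit}, to $\one_y$ with $c_s=\beta(s)$. Almost surely along $\TT$,
\[
\frac{\oV_s\chi_s}{\Sigma(s)}\to WJF(\xi),\qquad |\oV_s|\sim WJ\,\Sigma(s),\qquad \oV_s(y)\sim W\beta(s)D(y)h(y).
\]
Hence
\[
\frac{V_s\chi_s}{|V_s|}\to F(\xi),\qquad \frac{V_s(y)}{|V_s|}\sim\frac{\theta D(y)h(y)}{Js}.
\]
The passage from $V_s$ to $\mu_n$ and to $X_n$ is the same as in the last two paragraphs of the proof of Theorem \ref{thm:sub}. The final claim of the theorem follows from $\gamma D=\lambda$.
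\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:srw}]
Here $\alpha=2$ and $\psi(\xi)=|\xi|^2/(2d)$, so $\phi(0)=(d/2\pi)^{d/2}$. For $q<q_c$, equation \eqref{eq:h} gives
\[
h(0)=\frac1{1-b\,\sigma(0)}=\frac{q_c(1-q)}{q_c-q}.
\]
For $q=q_c$ we use $D(0)/\lambda(0)=1/\gamma$. Now apply Theorems \ref{thm:main}, \ref{thm:sub} and \ref{thm:crit}.
\end{proof}

\section{Walks with Lines and Planes of Traps}\label{sec:general}

The results extend to infinite sets of traps which are invariant in some directions. Let $1\le d'<d$, and write $x'$ for the first $d'$ coordinates of $x\in\Z^d$. Suppose that $\gamma(x)=\gamma'(x')$, where $\gamma':\Z^{d'}\to[0,1)$ has finite non-empty support. Let $p'$ be the image of $p$ under $x\mapsto x'$.

\begin{theorem}\label{thm:planes}
The projected process $(X_n')$ is the walk on $\Z^{d'}$ with parameters $(p',q,\gamma')$. In particular Theorem \ref{thm:main} holds for it, and so do Theorems \ref{thm:exp}, \ref{thm:sub} and \ref{thm:crit} when $p'$ satisfies their hypotheses.
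\end{theorem}

\begin{proof}
The distribution $p'$ is symmetric and its support generates $\Z^{d'}$. The probabilities of the three kinds of move depend only on $X_n'$. A step projects to a step with law $p'$, and a draw from $\mu_n$ projects to a draw from the occupation measure of $X'$.
\end{proof}

\begin{cor}
Consider the simple random walk on $\Z^d$, with traps of strength $\gamma$ at all sites of a coordinate subspace of codimension $d'$. The fraction of time spent in this subspace converges almost surely, and the limit is positive if and only if $q>q_c$. Here $q_c=0$ if $d'\le2$. If $d'\ge3$, then $q_c$ is given by \eqref{eq:qc-one}, with $\pe$ equal to $d'/d$ times the escape probability of the simple random walk on $\Z^{d'}$.
\end{cor}

\begin{proof}
The projected step is a simple random walk step with probability $d'/d$, and is zero otherwise. Its Green function is therefore $d/d'$ times that of the simple random walk on $\Z^{d'}$. Apply Theorem \ref{thm:planes} and Corollary \ref{cor:one}.
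\end{proof}

For example, a line of traps in $\Z^3$ captures the walker for every $q>0$, although a single trap does so only for $q>q_c>0$.

\section*{Appendix}

The following lemma was used in the proof of Lemma \ref{lem:sub}. It is a matrix form of a standard fact about subexponential densities.

\begin{lem}\label{lem:conv}
Let $a$ be positive and non-increasing on $[0,\infty)$, with $a(s)\sim cs^{-\kappa}$ for some $\kappa>1$. Let $\bk$ and $\br$ be measurable functions on $[0,\infty)$, whose values are square matrices and column vectors of a fixed size with non-negative entries. Suppose that $\bk/a$ and $\br/a$ are bounded and converge at infinity, and that $\bM=\int_0^\infty\bk$ has spectral radius less than $1$. Put $\bn:=\sum_{j\ge0}\bk^{*j}*\br$, where the term $j=0$ is $\br$. Then $\bn/a$ is bounded and converges at infinity.
\end{lem}

\begin{proof}
Let $\varphi_1,\varphi_2$ be scalar functions such that $\varphi_i/a$ is bounded and tends to $c_i$. Split their convolution at $s/2$. For $v\le s/2$ the ratio $a(s-v)/a(s)$ is bounded, and for fixed $v$ it tends to $1$. By dominated convergence, $(\varphi_1*\varphi_2)/a$ is bounded and tends to $c_1\int\varphi_2+c_2\int\varphi_1$. By induction, $(\bk^{*j}*\br)/a$ converges for every $j$.

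In the integral which defines $(\bk^{*j}*\br)(s)$, one of the $j+1$ arguments is at least $s/(j+1)$. Bound each entry of that factor by $Ca(s/(j+1))\le C(j+1)^\kappa a(s)$, and integrate the other factors over $[0,\infty)$. Fix $\varrho<1$ larger than the spectral radius of $\bM$. Then every entry of $(\bk^{*j}*\br)(s)$ is at most $C(j+1)^{\kappa+1}\varrho^ja(s)$. This bound is summable in $j$, and the lemma follows by dominated convergence.
\end{proof}

\end{document}
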